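# Sub-Grassmannians minimize volume: a proof by slicing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lê Hông Vân proved that the standard sub-Grassmannians of real, complex and quaternionic Grassmannians minimize volume in their mod 2 homology classes. We give one short proof for all three fields. We slice a cycle by the condition that a subspace contain a random vector, and apply induction to the slices. A dilation argument then shows that sub-Grassmannians are the only minimizers. This includes the real case $m=2$, where the published classification had later been weakened.

## 1. The theorem and its history

Let $\mathbb F$ be $\mathbb R$, $\mathbb C$ or $\mathbb H$. Fix $l,m\ge1$ and put
$$n=l+m,\qquad d=\dim_{\mathbb R}\mathbb F,\qquad r=dm.$$
Let $G=G_l(\mathbb F^n)$ be the Grassmannian of unoriented $l$-dimensional right subspaces of $\mathbb F^n$. Its standard metric is given by
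$$T_EG=\operatorname{Hom}_{\mathbb F}(E,E^\perp),\qquad |T|^2=\sum_i|Te_i|^2,$$
where $(e_i)$ is an orthonormal $\mathbb F$-basis of $E$.

For $0\le k\le l$ and a subspace $C\subset\mathbb F^n$ of dimension $l-k$, put
$$G_C=\{E\in G:E\supset C\}.$$
This is a canonically embedded $G_k(\mathbb F^{k+m})$, of real dimension $kr$. We call it a *$k$-sub-Grassmannian*. All $k$-sub-Grassmannians are congruent. Let $v_k$ be their volume, so that $v_0=1$.

**Theorem.** *Let $Z$ be a cycle in $G$, with coefficients in $\mathbb Z_2$ or $\mathbb Z$, that is homologous to a $k$-sub-Grassmannian. Then $\operatorname{vol}Z\ge v_k$. Equality holds only if $Z$ is a $k$-sub-Grassmannian.*

Cycles may be singular: we allow all rectifiable cycles. Over $\mathbb Z$, the sub-Grassmannian is assumed orientable, and volume counts multiplicity.

### Previous results

Fomenko [Fo] proved minimality for real projective subspaces, and Berger [Be] for quaternionic ones. Over $\mathbb Z$, minimality in the complex case follows from Wirtinger's inequality [Fe]. Gluck, Morgan and Ziller [GMZ] used calibrations to prove minimality and uniqueness in oriented real Grassmannians for even $m\ge4$. Tasaki [Ta] did the same in quaternionic Grassmannians. These calibration arguments do not apply mod 2.

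The general inequality is due to Lê [Lê, Theorems 3.1, 3.2, 3.3], as is the real classification [Lê, Theorem 3.1′]. Tasaki found a gap in the classification for $m=2$. The appendix to the 2014 version of [Lê] replaces the conclusion in that case by the weaker one that a minimizer is a complex submanifold. I know of no proof of the general inequality other than Lê's. For real projective spaces the classical Crofton formula suffices; see [Wh, §6] for a recent account.

### What is new

Lê compares a cycle with all sub-Grassmannians of complementary dimension at once, and maximizes the resulting integral over a homogeneous space. We instead induct on the theorem itself, using one vector at a time. This removes most of the earlier argument.

| In [Lê] | Here |
|---|---|
| Deformation coefficients and their computation on homogeneous spaces (2.1–2.7) | One use of the coarea formula |
| Iterated integration over Stiefel manifolds, and general position (3.5, 3.7–3.9) | Not needed |
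| The real eigenvalue estimate (3.4, 3.6) | Lemma 1, for all three fields |
| The Harvey–Lawson normal form, integral Wirtinger inequalities, and separate arguments over $\mathbb C$ and $\mathbb H$ (2.11, 2.12, 3.10–3.12) | Not needed |
| Regularity of minimizers, and the classification of integral submanifolds in [GMZ] | A dilation and the lower density bound |

The uniqueness statement also goes beyond [Lê]. It holds mod 2 over $\mathbb C$ and $\mathbb H$, and it shows that Theorem 3.1′ is true as originally stated when $m=2$.

Two ideas in Lemma 1, the arithmetic–geometric mean inequality and convexity in the eigenvalues, come from Lê's real Proposition 3.4. No result of [Lê] or [GMZ] is assumed. Formula (1) below is of Kac–Rice type (cf. [AW]). Slicing as a way to prove minimality appears in Lawlor [La]. Degeneration under a one-parameter linear group is a familiar device for algebraic cycles, as in Lawson [Ln].

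## 2. Background

It suffices to work mod 2. Indeed, the points of odd multiplicity of an integral cycle form a mod 2 cycle of no larger volume, and this reduction respects homology. If the two volumes agree, the integral cycle has multiplicity one. If its reduction is moreover a sub-Grassmannian, then by the constancy theorem it is that sub-Grassmannian with one of its orientations.

A rectifiable $N$-chain mod 2 is a countably $N$-rectifiable Borel set of finite Hausdorff measure, taken up to null sets. Its volume is that measure. Two cycles are homologous if their sum bounds such a chain. We use three standard facts, valid in any Riemannian manifold. For a linear map $L$ of Euclidean spaces, write $\operatorname{Jac}L=\sqrt{\det LL^*}$.

**(A) Coarea** [Fe, 3.2.22]. Let $S$ be countably $N$-rectifiable, let $f$ be a smooth map to $\mathbb R^p$ with $p\le N$, and let $\varphi\ge0$ be Borel. Then
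$$\int_S\varphi\,\operatorname{Jac}(df|_{TS})=\int_{\mathbb R^p}\Big(\int_{S\cap f^{-1}(x)}\varphi\Big)\,dx.$$
For almost every $x$, the set $S\cap f^{-1}(x)$ is countably $(N-p)$-rectifiable, with tangent planes $\ker(df|_{TS})$ almost everywhere.

**(B) Slicing commutes with the boundary** ([Fe, 4.3]; see [DH] for general coefficients). Let $f$ be as in (A). If $R$ and $\partial R$ are rectifiable chains mod 2 and $\dim R>p$, then $\partial(R\cap f^{-1}(x))=(\partial R)\cap f^{-1}(x)$ for almost every $x$.

**(C) Lower density bound.** In a compact manifold there is a constant $c>0$ with the following property. If a mod 2 $N$-cycle $Z$ minimizes volume in its homology class, then
$$\operatorname{vol}(Z\cap B_\rho(z))\ge c\rho^N\qquad\text{for all }z\in\operatorname{spt}Z,\ 0<\rho\le1.$$
This follows from the monotonicity formula [Si, §17], since $Z$ is stationary. It is used only for uniqueness.

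On every Euclidean space, $\gamma$ denotes the probability measure $e^{-\pi|x|^2}dx$.

## 3. The inequality

Fix $E\in G$. Call a real subspace $V\subset T_EG$ *standard* if
$$V=T_EG_C=\{T:T|_C=0\}$$
for some $\mathbb F$-subspace $C\subset E$. For any real subspace $V\subset T_EG$ and any $x\in E$, define
$$L_x:V\to E^\perp\cong\mathbb R^r,\qquad L_xT=Tx,\qquad J_V(x)=\operatorname{Jac}L_x.$$
Put $a_k=\int_{\mathbb R^{dk}}|y|^r\,d\gamma(y)$.

**Lemma 1.** *If $\dim_{\mathbb R}V=kr$ with $k\ge1$, then $\int_EJ_V\,d\gamma\le a_k$, with equality if $V$ is standard.*

*Proof.* Suppose first that $V=T_EG_C$. Let $x'$ be the projection of $x$ to $E\cap C^\perp\cong\mathbb R^{dk}$. Then $L_x^*y=y\,x'^*$, so $L_xL_x^*=|x'|^2\,\mathrm{Id}$ and $J_V(x)=|x'|^r$. This gives equality. If $r=1$, every $V$ is standard, so assume $r\ge2$.

For general $V$, take an orthonormal basis $T_1,\dots,T_{kr}$. The mean of the $r$ eigenvalues of $L_xL_x^*$ is
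$$q(x)=\frac1r\sum_{j=1}^{kr}|T_jx|^2.$$
The arithmetic–geometric mean inequality gives $J_V\le q^{r/2}$.

Regard $q$ as a quadratic form on $E\cong\mathbb R^{dl}$. Since $\|L_x\|\le|x|$, we have $0\le q(x)\le|x|^2$. Each form $x\mapsto|T_jx|^2$ has trace $d$, so $q$ has trace $dk$. The eigenvalues of $q$ therefore form a point $\lambda$ of the polytope
$$P=\Big\{\lambda\in[0,1]^{dl}:\sum_i\lambda_i=dk\Big\},$$
and
$$\int_EJ_V\,d\gamma\le\Phi(\lambda):=\int_{\mathbb R^{dl}}\Big(\sum_i\lambda_ix_i^2\Big)^{r/2}d\gamma(x).$$
A point of $P$ with one non-integer coordinate has at least two, and these can be moved in opposite directions. So every vertex of $P$ has $dk$ coordinates equal to $1$ and the rest equal to $0$. Thus $\Phi=a_k$ at every vertex. Since $\Phi$ is convex, $\Phi\le a_k$ on $P$. ∎

For $Z\subset G$ and $x\in\mathbb F^n$, define the *slice*
$$Z_x=\{E\in Z:x\in E\}.$$

**Lemma 2.** *Let $Z$ be a rectifiable $N$-chain mod 2 in $G$, with $N\ge r$. Almost every $Z_x$ is a rectifiable $(N-r)$-chain, and*
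$$\int_{\mathbb F^n}\operatorname{vol}(Z_x)\,d\gamma(x)=\int_Z\Big(\int_EJ_{T_EZ}\,d\gamma\Big)\,dE.\tag{1}$$
*If $Z$ and $Z'$ are homologous cycles, then so are $Z_x$ and $Z'_x$ for almost every $x$.*

*Proof.* Consider the tautological bundle $\widehat G=\{(E,x):x\in E\}\subset G\times\mathbb F^n$ and the proper map $f(E,x)=x$. The tangent vectors to $\widehat G$ at $(E,x)$ are the pairs
$$(T,\;Tx+\xi),\qquad T\in T_EG,\quad\xi\in E.$$
Give such a vector the squared length $|T|^2+|\xi|^2$. Then $\widehat G\to G$ is a Riemannian submersion with Euclidean fibres $E$. The kernel of $df$ is given by $Tx=0$ and $\xi=0$. So for $x\ne0$ the fibre $f^{-1}(x)$ projects isometrically onto $\{E:x\in E\}$.

Let $\widehat Z$ be the preimage of $Z$ in $\widehat G$. Then $\widehat Z\cap f^{-1}(x)$ is an isometric copy of $Z_x$. The restriction of $df$ to the tangent plane of $\widehat Z$ is
$$L_x\oplus\mathrm{Id}:\;T_EZ\oplus E\longrightarrow E^\perp\oplus E,$$
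whose Jacobian is $J_{T_EZ}(x)$. Now (A), with $\varphi=e^{-\pi|x|^2}$, gives (1).

Locally $\widehat Z$ is the product $Z\times\mathbb F^l$, so taking preimages commutes with $\partial$. The last assertion follows from (B), applied over bounded balls of $\mathbb F^n$. ∎

Together the two lemmas give, for every rectifiable $kr$-chain $Z$ with $k\ge1$,
$$\int_{\mathbb F^n}\operatorname{vol}(Z_x)\,d\gamma(x)\le a_k\operatorname{vol}Z,\tag{2}$$
with equality if almost all tangent planes of $Z$ are standard.

**Proof of the inequality.** We use induction on $k$. A $0$-cycle homologous to a point has an odd number of points, which settles $k=0$.

Let $k\ge1$, and let $Z$ be homologous to $G_C$. For $x\notin C$, the slice $(G_C)_x=G_{C+x\mathbb F}$ is a $(k-1)$-sub-Grassmannian. Almost every $Z_x$ is homologous to $(G_C)_x$. So the induction hypothesis and (2) give
$$a_k\operatorname{vol}Z\;\ge\;\int\operatorname{vol}(Z_x)\,d\gamma\;\ge\;\int\operatorname{vol}\big((G_C)_x\big)\,d\gamma\;=\;a_k\operatorname{vol}G_C.\tag{3}$$
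∎

This proves Theorems 3.1, 3.2 and 3.3 of [Lê]. The last equality in (3) also gives $a_kv_k=v_{k-1}$. For example, if $\mathbb F=\mathbb C$ and $m=1$, then $a_k=k/\pi$, and we recover $\operatorname{vol}\mathbb CP^k=\pi^k/k!$.

## 4. Uniqueness

**Lemma 3.** *If $(\mathbb F,m)\ne(\mathbb R,2)$, equality in Lemma 1 holds only for standard $V$.*

*Proof.* If $r=1$, every $V$ is standard.

If $r>2$, then $\Phi$ is strictly convex, so $\lambda$ is a vertex of $P$ and $q$ has rank $dk$. The null space of $q$ is $C=\bigcap_j\ker T_j$, which is therefore an $\mathbb F$-subspace of dimension $l-k$. We have $V\subset T_EG_C$, and the dimensions agree.

There remains $(\mathbb F,m)=(\mathbb C,1)$. Equality of the two means forces $L_xL_x^*$ to be scalar for every $x$. We have $L_x^*y=\Pi(yx^*)$, where $\Pi$ is the orthogonal projection onto $V$. Since $E^\perp$ is a complex line, every $T\in T_EG$ has the form $yx^*$. Hence $|\Pi(iT)|=|\Pi T|$ for all $T$. So $V$ is a complex subspace of $\operatorname{Hom}_{\mathbb C}(E,\mathbb C)$, and every such subspace is standard. ∎

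**Proof of uniqueness.** We again use induction on $k$, the case $k=0$ being clear. Let $k\ge1$, and let $Z$ be as in the Theorem with $\operatorname{vol}Z=v_k$. Then equality holds throughout (3). By the induction hypothesis,

> (i) almost every $Z_x$ is a $(k-1)$-sub-Grassmannian.

Also, equality holds in Lemma 1 for almost every tangent plane of $Z$. Assume until §5 that $(\mathbb F,m)\ne(\mathbb R,2)$. Then Lemma 3 gives

> (ii) almost every tangent plane of $Z$ is standard.

The following three steps use only (i) and (ii), and are valid for all $\mathbb F$ and $m$.

*Step 1: linear maps preserve the volume of $Z$.* Let $g\in GL_n(\mathbb F)$. It maps sub-Grassmannians to sub-Grassmannians, and hence standard planes to standard planes. Also $(gZ)_{gx}=g(Z_x)$. So $gZ$ satisfies (i) and (ii). The equality case of (2) gives $a_k\operatorname{vol}(gZ)=v_{k-1}$, that is, $\operatorname{vol}(gZ)=v_k$.

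*Step 2: dilation.* Up to a null set, $Z$ is covered by countably many $C^1$ submanifolds of dimension $kr$. We may therefore choose one of them, $\Sigma$, and a density point $E_0$ of $Z\cap\Sigma$ in $\Sigma$, such that $T_{E_0}\Sigma$ is a standard plane $V=T_{E_0}G_D$. For $t\ge1$ let
$$g_t=\mathrm{Id}_{E_0}\oplus t\,\mathrm{Id}_{E_0^\perp}.$$
Each $g_tZ$ is homologous to $Z$, so by Step 1 it minimizes volume.

Use the chart $T\mapsto\operatorname{graph}T$ from $\operatorname{Hom}_{\mathbb F}(E_0,E_0^\perp)$ to $G$. In this chart $g_t$ is multiplication by $t$. The part of $G_D$ in the chart is $V$, and it has full measure in $G_D$.

Near $0$, the submanifold $\Sigma$ is the graph of a $C^1$ map $h:V\to V^\perp$ with $h(0)=0$ and $dh(0)=0$. Its dilate is the graph of $t\,h(\cdot/t)$, which tends to $0$ in $C^1$ on each ball of $V$ as $t\to\infty$. Over each such ball, the part of this graph outside $g_tZ$ has measure tending to $0$, because $E_0$ is a density point. Hence, for every neighbourhood $U$ of $G_D$,
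$$\liminf_{t\to\infty}\operatorname{vol}(g_tZ\cap U)\ge\operatorname{vol}G_D=v_k.$$
The total volume of $g_tZ$ is $v_k$, so
$$\operatorname{vol}(g_tZ\setminus U)\longrightarrow0.\tag{4}$$

*Step 3: $Z=G_D$.* Let $E\in\operatorname{spt}Z$. By (C), the ball of radius $\rho\le 1$ about $g_tE$ contains volume at least $c\rho^{kr}$ of $g_tZ$, for every $t$. Together with (4), this forces $\operatorname{dist}(g_tE,G_D)\to0$.

Let $u\in D$. The map $g_t^{-1}$ fixes $u$ and does not increase lengths in $\mathbb F^n$. So, measuring distances in $\mathbb F^n$,
$$\operatorname{dist}(u,E)\le\operatorname{dist}(u,g_tE)\longrightarrow0.$$
Thus $D\subset E$. We have shown that $Z\subset G_D$. The volumes agree, so $Z=G_D$. ∎

## 5. Uniqueness in the real case $m=2$

As Tasaki observed, Lemma 3 fails here: planes that are complex for the identification $E^\perp\cong\mathbb C$ also give equality. We show that non-standard planes nevertheless do not occur on a minimizer. We run the same induction, so $\operatorname{vol}Z=v_k$ and (i) holds.

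**The case $k=1$.** The Plücker map
$$\iota:G\to\mathbb P(\Lambda^2\mathbb R^n),\qquad E\mapsto\Lambda^2E^\perp,$$
is a Riemannian embedding. It sends $G_C$ onto the projective plane $\mathbb P(\Lambda^2C^\perp)$. So $\iota(Z)$ is homologous to a projective plane and has the same area. A real projective space is a Grassmannian with $m=1$, for which the Theorem is already proved. Hence $\iota(Z)$ is a projective plane, and it lies in the closed set $\iota(G)$.

If bivectors $\alpha,\beta$ represent two points of this plane, then $\alpha$, $\beta$ and $\alpha+\beta$ are decomposable, so $\alpha\wedge\beta=0$. Thus the projective lines $\mathbb P(E^\perp)$, for $E\in Z$, meet pairwise. Lines that meet pairwise are concurrent or coplanar.

If all the $E^\perp$ contained a vector $u\ne0$, then $Z_x$ would be empty for $x\notin u^\perp$, contrary to (i). So they all lie in a $3$-dimensional subspace $W$. Then $Z\subset G_{W^\perp}$, and equality of volumes gives $Z=G_{W^\perp}$.

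**The case $k\ge2$.** It suffices to prove (ii), since Steps 1–3 then apply.

For almost every $E\in Z$, the plane $V=T_EZ$ gives equality in Lemma 1. So the polynomial $J_V^2$ is nonzero, and $J_V>0$ almost everywhere on $E$. Apply (A) to $\widehat Z$, as in Lemma 2. It shows that for almost every $E\in Z$ and almost every $x\in E$, the space $\ker L_x$ is the tangent plane to $Z_x$ at $E$. By (i), this space is standard of dimension $2k-2>0$.

Fix such an $E$ and $x$, and a nonzero $T\in\ker L_x$. Choose another such vector $y\in E$ with $Ty\ne0$. A sum of standard subspaces is standard, and standard subspaces have even dimension. The subspace $\ker L_x+\ker L_y$ of $V$ strictly contains $\ker L_y$, so it has dimension $2k$ and equals $V$. Hence $V$ is standard.

This completes the proof of the Theorem. ∎
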